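\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\V}{\mathbb{V}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Run}{\operatorname{Run}}
\newcommand{\ZRun}{\operatorname{ZRun}}
\newcommand{\MonRun}{\operatorname{Mon}_{\mathrm{Run}}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Ro}{\operatorname{Ro}}
\newcommand{\rd}{\operatorname{rd}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cmp}{\mathbin{;}}
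\newcommand{\ox}{\otimes}
\newcommand{\lt}{\mathrel{\triangleleft}}
\newcommand{\then}{\mathbin{\triangleright}}
\newcommand{\inl}{\mathsf{l}}
\newcommand{\inr}{\mathsf{r}}
\newcommand{\Nm}{\mathsf{N}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\new}{\mathsf{new}}
\newcommand{\late}{\mathsf{late}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\false}{\mathsf{false}}
\newcommand{\del}{\mathord{!}}

\title{Runtimes for Arbitrary Effectful Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every effectful category, free or not and strict or not, consists of the morphisms $R\ox A\to R\ox B$ of a monoidal category whose morphisms $A\to B$ are the pure ones. The runtime $R$ can be taken in the Drinfeld centre, and the monoidal category can be taken closed, and braided or symmetric whenever the effectful category is. We compute all hom-sets of the universal constructions. We characterize when the runtime can be cancelled and when it can be cartesian. For each $n$, we construct a Freyd category that is faithfully represented with $n$ parallel runtimes and collapses with $n+1$.
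\end{abstract}

\section{Introduction}

Computations with side effects do not satisfy the interchange law, and so their semantics takes place in premonoidal and Freyd categories \cite{PR97,LPT03}. Jeffrey \cite{Jef97} observed that they can still be drawn as monoidal string diagrams \cite{JS91} if one more wire is threaded through every effect. Rom\'an \cite{Rom22} named this wire the \emph{runtime} and proved that the free strict effectful category on a signature $(\mathcal V,\mathcal G)$ satisfies
\[
\operatorname{Eff}(\mathcal V,\mathcal G)(A,B)\;\cong\;\MonRun(\mathcal V,\mathcal G)(R\ox A,R\ox B),
\]
where the right-hand side is a monoidal category with an extra object $R$. The idea has since been developed for premonoidal categories \cite{RS25} and for signatures with several distinct devices \cite{Ear25,ENR26a}.

In these works a runtime is a piece of syntax, which occurs at most once in each slice of a diagram. A monoidal category, however, also contains $R\ox R$. Its morphisms on several runtimes decide whether $R$ can be treated like any other object: whether it can cross itself, be cancelled, be traced out or be copied.

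\paragraph{Contributions.} We remove the hypotheses from the runtime theorem, extend it to any number of runtimes, and find limits to how far it can be strengthened.
\begin{itemize}
\item We prove the runtime theorem for every effectful category $\V\to\C$ (Theorem~\ref{th:main}). We construct the universal monoidal category with a runtime for $\C$, and the universal one where the runtime is central. The second is braided or symmetric when $\C$ is. Their morphisms $R^n\ox A\to R^n\ox B$ are given by two different $n$-th tensor powers of $\C$. Rom\'an's theorem is the case where $\C$ is free and $n=1$. In short,
\begin{quote}
\emph{every effectful category has a runtime, and the powers of the runtime compute the powers of the category.}
\end{quote}
\item One would like the runtime to be cancellable, so that $R\ox f=R\ox g$ implies $f=g$. We show that this is impossible in general and give a necessary and sufficient condition, with one clause for each $n$ (Theorem~\ref{th:cancel}). No finite number of these clauses suffices, even for Freyd categories (Theorem~\ref{th:nilpotent}). It follows that ``closed'' cannot be replaced by ``compact closed'', ``traced'' or ``cartesian'' in the main theorem.
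\item We determine the Freyd categories for which the monoidal category can be cartesian. They are those where each computation splits uniquely into a read followed by a write, and reads are determined by their components (Theorem~\ref{th:cartesian}).
\end{itemize}

\subsection{Synopsis}
Section~\ref{sec:prelim} recalls effectful categories and defines runtimes. Section~\ref{sec:main} proves the main theorem. Section~\ref{sec:cancel} studies cancellation, and Section~\ref{sec:cartesian} studies cartesian runtimes. The Appendix proves the lemmas of Sections~\ref{sec:prelim} and~\ref{sec:main}.

\section{Effectful Categories and Runtimes}\label{sec:prelim}

Composition $f\cmp g$ is written in diagrammatic order, and an object also denotes its identity. Effectful categories are assumed small; otherwise, pass to a larger universe.

\subsection{Effectful categories over a base}

A premonoidal category \cite{PR97} has whiskering functors $X\ox-$ and $-\ox X$, but no tensor of two arbitrary morphisms. We shall need to separate the two halves of the interchange law. For $f\colon A\to B$ and $g\colon A'\to B'$, write
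\[
f\lt g\qquad\text{when}\qquad (f\ox A')\cmp(B\ox g)=(A\ox g)\cmp(f\ox B').
\]
The two morphisms \emph{interchange} if $f\lt g$ and $g\lt f$. A morphism is \emph{central} if it interchanges with every morphism. The associators and unitors of a premonoidal category are central, natural in each variable, and satisfy the pentagon and triangle equations.

\begin{definition}[Effectful category]
An \emph{effectful category over} a monoidal category $\V$ is a premonoidal category $\C$ with an identity-on-objects functor $J\colon\V\to\C$ that has central image and preserves whiskerings, associators and unitors strictly. Morphisms of the form $Jv$ are \emph{pure}, and we often omit $J$. A \emph{homomorphism} is an identity-on-objects functor commuting with $J$ and with whiskerings.

We call $\C$ \emph{braided}, or \emph{symmetric}, if $\V$ is so and its braiding $b$ is natural in each variable for the morphisms of $\C$. A \emph{Freyd category} is a symmetric effectful category over a cartesian monoidal category.
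\end{definition}

Effectful categories over $\V$ are the models of a many-sorted equational theory. It has a sort for each pair of objects, the morphisms of $\V$ as constants, and composition and whiskerings as operations. We can therefore form products, generated effectful subcategories, and presentations by generators and equations. The initial model is $\V$.

\begin{lemma}\label{lem:commutant}
Let $\C$ be an effectful category.
\begin{enumerate}[label=(\roman*)]
\item If a set $S$ of morphisms is closed under whiskering, then $\{f\mid f\lt g\text{ for all }g\in S\}$ and $\{f\mid g\lt f\text{ for all }g\in S\}$ are effectful subcategories.
\item If $\C$ is braided, then $f\lt g$ implies $g\lt f$, and the morphisms that interchange with a given $g$ form an effectful subcategory.
\end{enumerate}
The proof is in Appendix~\ref{ap:state}.
\end{lemma}

\subsection{Runtimes}

Let $i\colon\V\to\M$ be a strong monoidal functor. When computing in $\M$ we omit $i$, and we omit the coherence isomorphisms of $\M$ and $i$, as the coherence theorem for monoidal functors allows \cite{JS93}. We often write the tensor of $\M$ as juxtaposition.

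\begin{definition}[Crossing]
A \emph{crossing} on $P\in\M$ is a family of isomorphisms $\sigma^P_A\colon PA\to AP$, natural in $A\in\V$, such that $\sigma^P_{AB}=(\sigma^P_AB)\cmp(A\sigma^P_B)$.
\end{definition}

It follows that $\sigma^P_I=\id$. The unit has a trivial crossing, and crossings on $P$ and $Q$ induce the crossing $\sigma^{PQ}_A=(P\sigma^Q_A)\cmp(\sigma^P_AQ)$ on $PQ$. The next construction goes back to Power and Robinson \cite{PR97} for symmetric $\M$; the form with crossings is the one used in \cite{Rom22}.

\begin{lemma}[State construction]\label{lem:state}
An object $P$ with a crossing determines an effectful category $\St(P)$ over $\V$, with $\St(P)(A,B)=\M(PA,PB)$ and $Jv=Pv$. The right whiskering of $f$ by $X$ is $fX$, and its left whiskering is
\[
X\ltimes f=(\sigma^P_XA)\cmp(Xf)\cmp(\sigma^P_XB)^{-1}.
\]
The proof is in Appendix~\ref{ap:state}.
\end{lemma}

\begin{definition}[Runtime]
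A \emph{runtime} for $\V\to\C$ consists of a strong monoidal functor $i\colon\V\to\M$, an object $R\in\M$ with a crossing $\sigma$, and a homomorphism $\theta\colon\C\to\St(R)$. It is
\begin{itemize}
\item \emph{faithful} if $i$ and $\theta$ are faithful;
\item \emph{exact} if they are bijections $\V(A,B)\cong\M(A,B)$ and $\C(A,B)\cong\M(R\ox A,R\ox B)$;
\item \emph{central} if $\sigma$ is extended to a half-braiding $\sigma_X\colon RX\to XR$, that is, a crossing with all objects of $\M$ that is natural in $X\in\M$, and moreover $\sigma_R\cmp\sigma_R=\id$;
\item \emph{braided}, or \emph{symmetric}, if $\V$, $\M$ and $i$ are so and $\sigma$ is the braiding of $\M$;
\item \emph{cartesian} if it is symmetric and $\M$ is cartesian monoidal.
\end{itemize}
\end{definition}

The runtime of \cite{Rom22} crosses only the pure wires. A central runtime is an object of the Drinfeld centre: it also crosses itself and the effectful boxes.

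\section{Every Effectful Category has a Runtime}\label{sec:main}

\subsection{Powers of an effectful category}

Effects on two different runtimes should be independent. There is a planar obstruction, though. If the runtimes cannot cross each other, two effects can be drawn at the same height only when the left runtime acts on the left data. We obtain only half of the interchange law.

\begin{lemma}[Two runtimes]\label{lem:two}
Let $P$ and $Q$ have crossings. There are homomorphisms $\inl\colon\St(P)\to\St(PQ)$ and $\inr\colon\St(Q)\to\St(PQ)$, given on $f\colon PA\to PB$ and $g\colon QA'\to QB'$ by
\[
\inl f=(P\sigma^Q_A)\cmp(fQ)\cmp(P\sigma^Q_B)^{-1},\qquad \inr g=Pg.
\]
Writing $\mu_{A,A'}=P\sigma^Q_AA'\colon PQAA'\to PAQA'$, they satisfy
\begin{equation}\label{eq:mu}
((\inl f)A')\cmp\mu_{B,A'}=\mu_{A,A'}\cmp(fQA'),\qquad
(A\ltimes\inr g)\cmp\mu_{A,B'}=\mu_{A,A'}\cmp(PAg).
\end{equation}
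In particular, $\inl f\lt\inr g$. For three objects with crossings, $\inl\inl=\inl$, $\inr\inr=\inr$ and $\inl\inr=\inr\inl$. The proof is in Appendix~\ref{ap:state}.
\end{lemma}

\begin{definition}[Powers]
The \emph{ordered power} $\C^{\triangleleft n}$ is the effectful category over $\V$ presented by $n$ homomorphisms $(-)_1,\dots,(-)_n$ out of $\C$, called \emph{insertions}, and the equations $f_j\lt g_k$ for all $f,g$ and all $j<k$. The \emph{commuting power} $\C^{\odot n}$ is presented in the same way, with $f_j\lt g_k$ for all $j\neq k$.
\end{definition}

The commuting power is an iterated commuting tensor product in the sense of Garner and L\'opez Franco \cite{GLF16}. Both powers are $\V$ for $n=0$ and $\C$ for $n=1$. Their morphisms are composites of pure morphisms and of morphisms $f_k$. If $\C$ is braided, both powers are therefore braided, and they coincide by Lemma~\ref{lem:commutant}(ii).

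An injection $a\colon\{1,\dots,n\}\to\{1,\dots,m\}$ induces a homomorphism of commuting powers, $a_*(f_k)=f_{a(k)}$. An increasing injection also induces a homomorphism of ordered powers.

\subsection{The universal runtimes}

We give two constructions at once. For $\Run(\C)$, let $\C_n=\C^{\triangleleft n}$ and let $G_n$ be the trivial group. For $\ZRun(\C)$, let $\C_n=\C^{\odot n}$ and let $G_n$ be the symmetric group $\Sym_n$. Given $f$ in $\C_n$ and $g$ in $\C_m$, write $f^{\inl}$ and $g^{\inr}$ for their images in $\C_{n+m}$ along $k\mapsto k$ and $k\mapsto n+k$.

\begin{definition}[Runtime categories]
The objects of $\Run(\C)$ and $\ZRun(\C)$ are the pairs $(n,A)$ of a natural number and an object of $\V$. There are no morphisms $(n,A)\to(m,B)$ for $n\neq m$. A morphism $(n,A)\to(n,B)$ is a pair $(f,\pi)\in\C_n(A,B)\times G_n$, read as ``run $f$, then permute the runtimes''. Composition is
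\[
(f,\pi)\cmp(g,\tau)=(f\cmp\pi^{-1}_*g,\ \tau\pi).
\]
The tensor is $(n,A)\ox(m,A')=(n+m,A\ox A')$ on objects. For $f\colon A\to B$ and $g\colon A'\to B'$, it is
\[
(f,\pi)\ox(g,\tau)=(f\boxtimes g,\ \pi+\tau),\qquad\text{where } f\boxtimes g=(f^{\inl}\ox A')\cmp(B\ox g^{\inr}).
\]
We put $iA=(0,A)$ and $R=(1,I)$. We identify $R^n\ox A$ with $(n,A)$ along the unitors of $\V$, and we put $\theta f=(f,1)$.
\end{definition}

\begin{lemma}\label{lem:monoidal}
These data make $\Run(\C)$ a runtime for $\C$, and $\ZRun(\C)$ a central runtime for $\C$. The latter is braided or symmetric when $\C$ is. Both are strict monoidal when $\V$ is. The proof is in Appendix~\ref{ap:universal}.
\end{lemma}

\begin{lemma}[Universality]\label{lem:universal}
Let $\M$ be any runtime for $\C$. There are homomorphisms $\theta^n\colon\C^{\triangleleft n}\to\St(R^n)$ that send $f_k$ to the conjugate of $R^{k-1}\ox\theta f\ox R^{n-k}$ by crossings. They form a strong monoidal functor $H\colon\Run(\C)\to\M$ preserving $i$, $R$, $\sigma$ and $\theta$, and such a functor is unique up to monoidal isomorphism. If $\M$ is central, the same holds for $\ZRun(\C)$, with $H$ preserving the half-braiding. The proof is in Appendix~\ref{ap:universal}.
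\end{lemma}

\begin{theorem}[Runtimes exist]\label{th:main}
Let $\V\to\C$ be any effectful category.
\begin{enumerate}[label=(\roman*)]
\item The universal runtime for $\C$ is $\Run(\C)$. It is exact and, for all $n\geq0$,
\[\Run(\C)(R^n\ox A,R^n\ox B)\cong\C^{\triangleleft n}(A,B).\]
\item The universal central runtime for $\C$ is $\ZRun(\C)$. It is exact, it is braided or symmetric when $\C$ is, and, for all $n\geq0$,
\[\ZRun(\C)(R^n\ox A,R^n\ox B)\cong\C^{\odot n}(A,B)\times\Sym_n.\]
\item There is an exact central runtime for $\C$ that is biclosed, complete and cocomplete, and that is braided or symmetric when $\C$ is.
\end{enumerate}
\end{theorem}

\begin{proof}
The two categories are runtimes by Lemma~\ref{lem:monoidal}, and they are universal by Lemma~\ref{lem:universal}. Their hom-sets are as stated by construction. Exactness is the case $n\leq1$, since $\C_0=\V$, $\C_1=\C$, and $\Sym_0$ and $\Sym_1$ are trivial.

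For (iii), we use Day convolution \cite{Day70,IK86}. The presheaves on a small monoidal category form a complete, cocomplete and biclosed monoidal category, and the Yoneda embedding $y$ is fully faithful and strong monoidal; both the category and the embedding are braided or symmetric if the original category is. Apply this to $\ZRun(\C)$. The result is an exact runtime, since $y$ is fully faithful. The functors $yR\ox-$ and $-\ox yR$ preserve colimits, so $\sigma$ extends uniquely from the representables to a natural isomorphism between them. The two sides of $\sigma_{XY}=(\sigma_XY)\cmp(X\sigma_Y)$ agree on representables, and they are transformations between functors that preserve colimits in each variable. Hence they agree everywhere. In the braided case, the extension is the braiding by uniqueness.
\end{proof}

\begin{corollary}
Let $T$ be a strong monad on a small symmetric monoidal category $\V$. Then $\V$ embeds fully and monoidally in a symmetric monoidal closed category $\M$ with an object $R$ such that $\V(A,TB)\cong\M(A,R\multimap(R\ox B))$, compatibly with Kleisli composition.
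\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:main}(iii) to the Kleisli category of $T$, which is a symmetric effectful category \cite{PR97}, and transpose.
\end{proof}

\subsection{String diagrams with equations}

Let us compare with the original theorem. A signature $(\mathcal V,\mathcal G)$ consists of pure and effectful generators between lists of generating objects. The strict monoidal category $\MonRun(\mathcal V,\mathcal G)$ of \cite{Rom22} has one more generating object, $R$. It is presented by the pure generators $A\to B$, the effectful generators retyped as $RA\to RB$, and an invertible crossing of $R$ with each other generating object, natural for the pure generators.

Let $E$ be a set of equations, some between pure terms and some between effectful terms. The pure part presents a strict monoidal category $\V$, and the effectful part presents an effectful category $\C$ over $\V$. Reading effectful terms in $\St(R)$, we can also impose $E$ on $\MonRun(\mathcal V,\mathcal G)$.

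\begin{corollary}[String diagrams with any number of runtimes]\label{cor:diagrams}
The monoidal category $\M=\MonRun(\mathcal V,\mathcal G)/E$ is monoidally equivalent to $\Run(\C)$. In particular, string diagrams $R^nA\to R^nB$ modulo $E$ are in bijection with $\C^{\triangleleft n}(A,B)$.
\end{corollary}

\begin{proof}
The presentations of $\V$ and $\C$ make $\M$ a runtime for $\C$, so Lemma~\ref{lem:universal} gives $H\colon\Run(\C)\to\M$. Since $\Run(\C)$ is a strict runtime for $\C$, the presentation of $\M$ gives a strict monoidal functor $K$ in the other direction. It sends crossings to identities and $\theta f$ to $(f,1)$. It therefore sends $\theta^n(f_k)$ to $(f_k,1)$, and $KH=\id$.

The strong monoidal functor $HK$ fixes the generating objects, so its structure maps give a monoidal family of isomorphisms $HKX\cong X$. This family is natural for the generating morphisms, because $H$ preserves $i$, $\sigma$ and $\theta$. It is thus natural, and $HK\cong\id$.
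\end{proof}

When $E$ is empty, $\V\to\C$ is the free strict effectful category on the signature, because effectful categories can be pulled back along strict monoidal functors of their bases. The case $n=1$ is then Rom\'an's theorem.

\section{Cancelling the Runtime}\label{sec:cancel}

An idle runtime wire next to a diagram seems harmless. Call a runtime \emph{cancellable} if $R\ox-$ and $-\ox R$ are faithful. One could hope that Theorem~\ref{th:main} always holds with a cancellable runtime. The familiar fact that commuting constants coincide shows otherwise.

\begin{example}[Two exceptions]
In the Kleisli category of $X\mapsto X+\{e,e'\}$ on finite sets, consider $e,e'\colon1\to\emptyset$. Whiskering either of them by $\emptyset$ gives an identity. In the second power, $e_1\lt e'_2$ and $e'_1\lt e'_2$ thus read $e_1=e'_2=e'_1$. By Lemma~\ref{lem:universal}, $\theta e\ox R=\theta e'\ox R$ in every runtime.
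\end{example}

\subsection{Cancellable runtimes}

Identifications in the powers are the only obstruction.

\begin{theorem}[Cancellation]\label{th:cancel}
The following are equivalent for an effectful category $J\colon\V\to\C$.
\begin{enumerate}[label=(\roman*)]
\item It has an exact cancellable runtime.
\item It has a faithful cancellable runtime.
\item The functor $J$ and, for every $n$, all the insertions $\C\to\C^{\triangleleft n}$ are faithful.
\end{enumerate}
If $\C$ is braided or symmetric, the runtime in (i) can be taken to be so.
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). Assume (ii). If $f_k=g_k$, Lemma~\ref{lem:universal} gives $R^{k-1}\ox\theta f\ox R^{n-k}=R^{k-1}\ox\theta g\ox R^{n-k}$, so $f=g$. If $Jv=Jw$, then $R\ox iv=R\ox iw$, so $v=w$. This proves (iii).

Assume (iii). Start from $\Run(\C)$, or from $\ZRun(\C)$ in the braided case. For parallel morphisms, write $h\approx h'$ if $R^a\ox h\ox R^b=R^a\ox h'\ox R^b$ for some $a$ and $b$. Since $a$ and $b$ can be increased, this is an equivalence relation compatible with composition and with whiskering by $R$. It is compatible with whiskering by $A\in\V$, because $R^a\ox A\cong A\ox R^a$. Every object is isomorphic to some $R^n\ox A$, so $\approx$ is a monoidal congruence. The quotient is a runtime, and it is cancellable by the definition of $\approx$.

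It remains to check exactness. Up to unitors, $R^a\ox\theta f\ox R^b$ is the insertion $f_{a+1}$. Likewise, $R^a\ox iv\ox R^b$ is $(Jv)_1$ whenever $a+b>0$. By (iii), the congruence identifies no distinct morphisms with one runtime or with none.
\end{proof}

The obstruction cannot be seen in the free case.

\begin{proposition}
Free effectful categories have exact cancellable runtimes.
\end{proposition}

\begin{proof}
For an effectful category $\D$, let $\D^0$ be obtained by adding to each hom-set a new zero morphism, absorbing for composition and whiskering. It is an effectful category in which the zeros are central.

Let $\C$ be free over $\V$, and let $z\colon\C\to\V^0$ send the effectful generators to zero. Then $zJ$ is the inclusion, so $J$ is faithful. The composite $\C\to\V^0\to\C^0$ has central image. Using the inclusion $\C\to\C^0$ in position $k$ and this composite in all other positions, we obtain a homomorphism $\C^{\triangleleft n}\to\C^0$. Its composite with the $k$-th insertion is faithful, so that insertion is faithful.
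\end{proof}

\subsection{Nilpotent runtimes of every order}

Collapses of the Eckmann--Hilton kind usually appear as soon as two copies of a structure commute. We now show that a collapse can wait for any prescribed number of copies. The effect we use creates a coloured timestamp that is later than all existing ones. Two runtimes cannot use the same colour, because each timestamp would be later than the other.

\begin{theorem}[Nilpotent runtimes]\label{th:nilpotent}
For each $n\geq1$, there is a Freyd category $J\colon\V\to\C$, which is not a preorder, such that
\begin{enumerate}[label=(\roman*)]
\item $J$ and the insertions $\C\to\C^{\odot m}$ are faithful for all $m\leq n$;
\item any two parallel morphisms of $\C^{\odot(n+1)}$ are equal.
\end{enumerate}
Thus, $f\mapsto R^{n-1}\ox\theta f$ is injective in $\ZRun(\C)$, while in every runtime for $\C$ we have $R^n\ox\theta f=R^n\ox\theta g$ for all parallel $f$ and $g$.
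\end{theorem}

\begin{proof}
\emph{The values.} Let $\Nm=(\mathbb Z/n)\times\mathbb Q$, and call the first coordinate the \emph{colour}. The group $\operatorname{Aut}(\mathbb Q,<)^n$ acts on $\Nm$, with one factor for each colour, and it acts trivially on $\two=\{\true,\false\}$. Let $\V$ be the cartesian category of finite products of $\Nm$ and $\two$, with the equivariant maps. Say that $q\in\mathbb Q$ is \emph{beyond} a tuple $\gamma$ if it exceeds every rational in $\gamma$. A piecewise linear bijection of $\mathbb Q$ shows the following.
\begin{quote}
$(*)$ If $q$ and $q'$ are beyond $\gamma$, then some group element fixes $\gamma$, acts only on colour $c$, and sends $(c,q)$ to $(c,q')$.
\end{quote}

\emph{The computations.} Let $\K(A,B)$ be the set of families of functions
\[
t_\Gamma\colon\V(B\times\Gamma,\two)\to\V(A\times\Gamma,\two)
\]
that are natural in $\Gamma\in\V$. Put $(t\cmp t')_\Gamma=t_\Gamma\circ t'_\Gamma$, $(Jv)_\Gamma(\varphi)=(v\times\Gamma)\cmp\varphi$ and $(t\ox X)_\Gamma=t_{X\times\Gamma}$, and define $X\ox t$ by symmetry. This is a Freyd category: it is the Kleisli category of the continuation monad with answer object $y\two$ on the presheaves on $\V$, restricted to the representables. Taking $\Gamma=B$ and $\varphi$ to be equality shows that $J$ is faithful. In particular, $\true\neq\false$ in $\K$.

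For each colour $c$, define $\late^c\in\K(1,\Nm)$ by
\[
\late^c_\Gamma(\varphi)(\gamma)=\varphi((c,q),\gamma)\qquad\text{for any $q$ beyond $\gamma$.}
\]
By $(*)$, the choice of $q$ is irrelevant. The right-hand side is thus the eventual value as $q\to\infty$, which makes it invariant in $\gamma$ and natural in $\Gamma$.

If $c\neq d$, then $\late^c$ and $\late^d$ interchange. Indeed, both composites $1\to\Nm\times\Nm$ send $\varphi$ to $\gamma\mapsto\varphi((c,q),(d,q'),\gamma)$ for some $q$ and $q'$ beyond $\gamma$. Applying $(*)$ once in each colour shows that this value does not depend on them.

Let $\C$ be the effectful subcategory of the product $\K^{\mathbb Z/n}$ generated by the single morphism $\new=(\late^c)_{c\in\mathbb Z/n}$. It is a Freyd category with faithful $J$, so it is not a preorder.

\emph{Proof of (i).} For $k\in\mathbb Z/n$, rotating the coordinates by $k$ gives a faithful homomorphism $\C\to\K^{\mathbb Z/n}$ that sends $\new$ to $(\late^{c+k})_c$. Two distinct rotations of $\new$ have different colours in every coordinate, so they interchange. By Lemma~\ref{lem:commutant}(ii), applied twice, the images of two distinct rotations interchange. Any $m\leq n$ distinct rotations thus induce a homomorphism $\C^{\odot m}\to\K^{\mathbb Z/n}$. Its composites with the insertions are faithful, and so are the insertions.

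\emph{Proof of (ii).} By the definition of $\late^c$, the category $\C$ satisfies $\new\cmp\del=\id_1$, where $\del$ is the pure map to $1$. It also has the following property.
\begin{quote}
$(**)$ If pure maps $v,w\colon\Nm\times A\to B$ agree on $((c,q),a)$ whenever $q$ is beyond $a$, then $(\new\ox A)\cmp v=(\new\ox A)\cmp w$.
\end{quote}
In $\C^{\odot(n+1)}$, the morphisms $\new_1,\dots,\new_{n+1}$ interchange pairwise. Their tensor $\nu\colon1\to\Nm^{n+1}$ can therefore be evaluated in any order.

Call a position of a tuple $x\in\Nm^{n+1}$ \emph{top} if its entry is strictly greater than every other entry of the same colour. For $0\leq k\leq n+1$, let $e_k\colon\Nm^{n+1}\to\two$ test whether the positions $1,\dots,k$ are all top. These maps are equivariant. The map $e_0$ is constantly true. The map $e_{n+1}$ is constantly false, because two entries must share a colour. Moreover, $e_{k-1}$ and $e_k$ agree whenever the $k$-th entry is beyond the others.

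Evaluate $\nu$ with $\new_k$ last, and apply $(**)$, up to symmetry, in the $k$-th copy of $\C$. This gives $\nu\cmp e_{k-1}=\nu\cmp e_k$. Since $\nu\cmp\del=\id_1$,
\[
\true=\nu\cmp e_0=\nu\cmp e_1=\dots=\nu\cmp e_{n+1}=\false.
\]
Composing with the pure conditional $\two\times B\times B\to B$, we find that the two projections $\pr_1,\pr_2\colon B\times B\to B$ are equal.

Finally, every morphism $f$ of $\C^{\odot(n+1)}$ satisfies $f\cmp\del=\del$. This holds for pure morphisms and for each $\new_k$, and it is preserved by composition and whiskering. Given $f,g\colon A\to B$, let $h=\Delta\cmp(f\ox A)\cmp(B\ox g)$, where $\Delta$ is the diagonal. Then $f=h\cmp\pr_1=h\cmp\pr_2=g$.

The last sentence of the theorem follows from the construction of $\ZRun(\C)$ and from Lemma~\ref{lem:universal}, since the two powers of a symmetric $\C$ coincide.
\end{proof}

\begin{corollary}
The Freyd categories of Theorem~\ref{th:nilpotent} have no faithful symmetric runtime that is traced, compact closed or cartesian.
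\end{corollary}

\begin{proof}
In each case, a morphism $h\colon RX\to RY$ can be recovered from $R\ox h$. With a trace \cite{JSV96}, naturality and yanking show that $h$ is the trace of $(b_{R,R}\ox X)\cmp(R\ox h)$ over the leftmost $R$. Compact closed categories are traced. In a cartesian category, $h=(\Delta_R\ox X)\cmp(R\ox h)\cmp(\del_R\ox RY)$. Cancelling $n$ times, $R^n\ox\theta f=R^n\ox\theta g$ gives $\theta f=\theta g$ for all parallel $f$ and $g$.
\end{proof}

\section{Cartesian Runtimes}\label{sec:cartesian}

A cartesian runtime is an ordinary type of states. A program can then save the state, run a computation, and restore the state while keeping the result; this operation is known as \emph{snapback} (see \cite{MS14}). We show that a suitable form of it is also sufficient for a cartesian runtime to exist. Our condition is modelled on Garner's hyperaffine--unary decomposition for algebraic theories \cite{Gar23}.

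Let $\V\to\C$ be a Freyd category, and omit its associators and unitors. For $f\colon A\to B$ and $g\colon A\to B'$, write $\langle f,g\rangle=\Delta\cmp(f\ox A)\cmp(B\ox g)$. This pairing is associative, because $\Delta$ is coassociative and central. For $u\colon A\to1$, we write $f\then u$ for $\langle f,u\rangle\colon A\to B$.

\begin{definition}[Read--write Freyd category]
A morphism $p$ is \emph{read-only} if $p\cmp\del=\del$. Let $\Ro(A,B)$ be the set of read-only morphisms $A\to B$. The Freyd category is \emph{read--write} if
\begin{enumerate}[label=(\alph*)]
\item each read-only $p\colon A\to B\times B'$ is determined, among the read-only morphisms, by $p\cmp\pr_1$ and $p\cmp\pr_2$;
\item each $f\colon A\to B$ equals $p\then u$ for a unique pair $(p,u)\in\Ro(A,B)\times\C(A,1)$.
\end{enumerate}
In that case, we write $\rd(f)$ for the morphism $p$ of (b).
\end{definition}

State monads and writer monads give read--write Freyd categories. The distribution monad fails (a), and exceptions fail (b).

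\begin{lemma}\label{lem:read}
In a read--write Freyd category, the following hold.
\begin{enumerate}[label=(\roman*)]
\item The map $f\mapsto(f\cmp\del,\rd f)$ is a bijection $\C(A,B)\cong\C(A,1)\times\Ro(A,B)$.
\item The projections give a bijection $\Ro(A,B\times B')\cong\Ro(A,B)\times\Ro(A,B')$, with inverse the pairing.
\item $\rd(p)=p$ for read-only $p$, and $\rd(f\cmp v)=\rd(f)\cmp v$ for pure $v$.
\item $\rd(f\cmp g)=\rd(f\cmp\rd(g))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ and $p'$ be read-only. Centrality of $\del$ gives $\langle p,g\rangle\cmp\pr_2=g$ and $\langle f,p'\rangle\cmp\pr_1=f$. In particular $(p\then u)\cmp\del=u$, so (i) follows from (b). Also, $\langle p,p'\rangle$ has projections $p$ and $p'$, and it is then read-only, so (ii) follows from (a). For (iii), note that $p=p\then\del$, and that $(p\then u)\cmp v=(p\cmp v)\then u$ by centrality of $v$.

For (iv), consider first any $h\colon A\to B'\times B$ and $w\colon B\to1$. By (b) and (ii), we can write $h=\langle p_1,p_2\rangle\then u=\langle p_1,p_2\then u\rangle$ with $p_1$ and $p_2$ read-only. Hence
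\[
h\cmp(B'\ox w)=p_1\then\bigl((p_2\then u)\cmp w\bigr),
\]
so $\rd(h\cmp(B'\ox w))=p_1$ does not depend on $w$. Now let $f\colon A\to B$ and $g=\rd(g)\then w\colon B\to B'$, and take $h=f\cmp\Delta\cmp(\rd(g)\ox B)$. Then $h\cmp(B'\ox w)=f\cmp g$ and $h\cmp(B'\ox\del)=f\cmp\rd(g)$, so these two have the same read-only part.
\end{proof}

\begin{theorem}[Cartesian runtimes]\label{th:cartesian}
A Freyd category has an exact cartesian runtime if and only if it is read--write. In that case, the runtime can be taken in a presheaf topos.
\end{theorem}

\begin{proof}
In an exact cartesian runtime, $\C(A,B)\cong\M(R\times A,R)\times\M(R\times A,B)$. The first component of $f$ is $f\cmp\del$, so $f$ is read-only exactly when its first component is the projection. Hence $\Ro(A,B)\cong\M(R\times A,B)$, which gives (a). The components of $p\then u$ are $u$ and $p$, which gives (b).

Conversely, let $\C$ be read--write. Define a category $\D$ with two objects, $A$ and $\bar A$, for each $A\in\V$, and with
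\[
\D(A,B)=\V(A,B),\quad\D(\bar A,\bar B)=\C(A,B),\quad\D(\bar A,B)=\Ro(A,B),\quad\D(A,\bar B)=\emptyset.
\]
Composition is that of $\V$ and $\C$, except that the composite of $f\colon\bar A\to\bar B$ and $p\colon\bar B\to B'$ is $\rd(f\cmp p)$. It is unital and associative by Lemma~\ref{lem:read}(iii) and (iv).

The inclusion $\V\to\D$ is fully faithful. It preserves finite products, by Lemma~\ref{lem:read}(ii) and because $\Ro(A,1)=\{\del\}$. Put $R=\bar1$. The morphisms $\del\colon\bar B\to R$ and $\id\in\Ro(B,B)=\D(\bar B,B)$ make $\bar B$ the product $R\times B$. For morphisms out of $\bar A$, this is Lemma~\ref{lem:read}(i); for morphisms out of $A$, both sides are empty.

Let $\M$ be the category of presheaves on $\D$. The Yoneda embedding is fully faithful and preserves products. We obtain a fully faithful, product-preserving $i\colon\V\to\M$, and a functor $\theta\colon\C\to\St(R)$ that is bijective on hom-sets. The components of $\theta f$ are $f\cmp\del$ and $\rd(f)$. In particular, $\theta(Jv)=R\times v$.

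It remains to show that $\theta$ preserves whiskerings. By symmetry, it suffices to prove $\theta(f\ox X)=\theta f\times X$. The two sides agree after projecting to $R\times B$, because $(f\ox X)\cmp\pr_1=\pr_1\cmp f$. They agree after projecting to $X$, because
\[
(f\ox X)\cmp\pr_2=\pr_2\then(\pr_1\cmp f\cmp\del)
\]
has read-only part $\pr_2$.
\end{proof}

\section{Conclusions}

Every effectful category is the state construction of a central object in a closed monoidal category. Equations between effectful programs can therefore be proved with any number of runtime wires and with linear function types, without identifying any new pair of programs. Removing an idle runtime wire is a different matter. It is sound exactly under the conditions of Theorem~\ref{th:cancel}, and the first failure can occur at any number of wires.

We leave two questions open. We have not characterized the effectful categories with a faithful traced runtime. We also do not know whether all the orders of Theorem~\ref{th:nilpotent} occur among the Kleisli categories of finitary monads on sets.

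\paragraph{Related work.}
The runtime wire is due to Jeffrey \cite{Jef97}. The free case of the runtime theorem, and the use of crossings to define whiskering, are due to Rom\'an \cite{Rom22} and to Rom\'an and Soboci\'nski \cite{RS25}. The case $n=1$ of Corollary~\ref{cor:diagrams} can also be obtained from their theorem by passing to quotients.

The commuting tensor product is due to Garner and L\'opez Franco \cite{GLF16}. The idea of drawing it with one wire for each factor appears in Earnshaw's thesis \cite{Ear25}, for morphisms supported on finitely many devices, and in the work of Earnshaw, Nester and Rom\'an \cite{ENR26a}, for free effectful categories. Their devices are distinct, and each occurs at most once in a slice of a diagram. Here the wires are copies of a single object of a monoidal category, and this is what produces the ordered powers and the symmetric groups. The same three authors describe strict effectful categories as monoidal categories graded by a partial commutative monoid \cite{ENR26b}. There the tensor of two effectful morphisms is undefined; here it exists and uses two runtimes.

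M\o gelberg and Staton \cite{MS14}, building on the enriched effect calculus of Egger, M\o gelberg and Simpson, represent strong monads by linear state. Their state object lives in a second category on which the values act, so it cannot be tensored with itself. Theorem~\ref{th:main} places values and states in one monoidal category.

Garner \cite{Gar23}, refining a theorem of Johnstone, shows that an algebraic theory has unique hyperaffine--unary decompositions exactly when its category of models is cartesian closed. Theorem~\ref{th:cartesian} uses the analogous condition over an arbitrary cartesian base, to characterize a different property. The values in Theorem~\ref{th:nilpotent} are sets with ordered atoms, as in \cite{BKL14}, and the collapse for $n=1$ is the classical failure of two limits at infinity to commute.

\appendix

\section{The state construction}\label{ap:state}

\begin{proof}[Proof of Lemma~\ref{lem:commutant}]
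Pure morphisms are central, and pasting squares shows that $\lt$ is preserved by composition in each argument. Whiskering the equation $f\lt g$ gives $(X\ox f)\lt g$ and $f\lt(g\ox X)$, by naturality of the associator. For the same reason, $(f\ox X)\lt g$ is equivalent to $f\lt(X\ox g)$. These facts prove (i).

For (ii), conjugating the equation $f\lt g$ by the braiding gives $(A'\ox f)\cmp(g\ox B)=(g\ox A)\cmp(B'\ox f)$, which is $g\lt f$. The set of $f$ with $f\lt g$ contains the pure morphisms and is closed under composition and left whiskering. It is closed under right whiskering because $f\ox X$ is a conjugate of $X\ox f$ by pure isomorphisms.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:state}]
Both whiskerings are functorial. The functor $J$ clearly preserves right whiskering, and $X\ltimes(Pv)=PXv$ by interchange in $\M$. The associators and unitors are the images under $J$ of those of $\V$, so they satisfy the pentagon and triangle equations. With coherence isomorphisms omitted, their naturality reads
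\begin{gather*}
fI=f,\qquad (fX)Y=f(XY),\qquad (X\ltimes f)Y=X\ltimes(fY),\\
I\ltimes f=f,\qquad X\ltimes(Y\ltimes f)=(XY)\ltimes f.
\end{gather*}
The first three equations are immediate. The fourth follows from $\sigma_I=\id$, and the fifth from $\sigma_{XY}=(\sigma_XY)\cmp(X\sigma_Y)$.

Let $v\colon X\to Y$ be in $\V$. The equation $f\lt Jv$ is the interchange of $f$ and $v$ in $\M$. Naturality gives $(PvA)\cmp(\sigma_YA)=(\sigma_XA)\cmp(vPA)$, so conjugation by crossings turns $Jv\lt f$ into the interchange of $v$ and $f$ in $\M$. Thus $Jv$ is central.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
The first equation of \eqref{eq:mu} is the definition of $\inl$, whiskered by $A'$. For the second,
\[
A\ltimes\inr g=\mu_{A,A'}\cmp(\sigma^P_AQA')\cmp(APg)\cmp(\sigma^P_AQB')^{-1}\cmp\mu_{A,B'}^{-1}=\mu_{A,A'}\cmp(PAg)\cmp\mu_{A,B'}^{-1}.
\]
By \eqref{eq:mu}, both sides of $\inl f\lt\inr g$ are equal to $\mu_{A,A'}\cmp(f\ox g)\cmp\mu_{B,B'}^{-1}$.

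Both $\inl$ and $\inr$ are functors. The functor $\inr$ clearly preserves $J$ and right whiskering, and the last expression displayed above is $\inr(A\ltimes g)$. The functor $\inl$ preserves $J$ by naturality of $\sigma^Q$. In $\inl(fX)$, expand $\sigma^Q_{AX}$ and $\sigma^Q_{BX}$: the factor $\sigma^Q_X$ slides past $f$ and cancels with its inverse, leaving $(\inl f)X$. Finally, interchange gives
\[
(P\sigma^Q_{XA})\cmp(\sigma^P_XAQ)=(\sigma^{PQ}_XA)\cmp(XP\sigma^Q_A).
\]
Conjugating $XfQ$ by the left-hand side gives $\inl(X\ltimes f)$, and conjugating it by the right-hand side gives $X\ltimes\inl f$.

For a third object $S$, the equations $\inr\inr=\inr$ and $\inl\inr=\inr\inl$ are immediate, and $\inl\inl=\inl$ follows from the definition of $\sigma^{QS}$.
\end{proof}

\section{The universal runtimes}\label{ap:universal}

\begin{proof}[Proof of Lemma~\ref{lem:monoidal}]
\emph{The tensor is a functor.} The group $G_n$ acts on $\C_n$ by homomorphisms, so composition is associative and unital. In $\C_{n+m}$ we have $f_j\lt g_k$ for $j\leq n<k$. Two applications of Lemma~\ref{lem:commutant}(i) give $f^{\inl}\lt g^{\inr}$ for all $f$ in $\C_n$ and $g$ in $\C_m$. Hence
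\[
(f\boxtimes g)\cmp(f'\boxtimes g')=(f\cmp f')\boxtimes(g\cmp g').
\]
Together with $(\pi+\tau)_*(f\boxtimes g)=\pi_*f\boxtimes\tau_*g$, this shows that the tensor is a functor.

\emph{Coherence.} Let $\G$ be the strict monoidal groupoid whose objects are the natural numbers and whose morphisms are the automorphism groups $G_n$. The assignment $(\pi,v)\mapsto(Jv,\pi)$ is an identity-on-objects functor out of $\G\times\V$, and it preserves the tensor. We take as associators and unitors the images of those of $\G\times\V$, so the pentagon and triangle equations hold.

The morphisms $(f\boxtimes g)\boxtimes h$ and $f\boxtimes(g\boxtimes h)$ are composites of the same three morphisms of a power of $\C$, whiskered with different bracketings. The associator of that power is natural in each variable, so our associator is natural. The same argument applies to the unitors. The functor $i$ is strict monoidal.

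\emph{The crossing.} Let $u_A\colon I\ox A\to A\ox I$ be the composite of unitors in $\V$. Let $\chi_{n,m}$ be the permutation sending $k\leq n$ to $m+k$, and $n+k$ to $k$. Define
\[
\sigma_{(n,A)}=(u_A,\chi_{1,n}),
\]
for $n=0$ in $\Run(\C)$, and for all $n$ in $\ZRun(\C)$. The crossing equation already holds in $\G\times\V$, and so does $\sigma_R\cmp\sigma_R=\id$ in the second case. Every morphism factors as $(g,1)\cmp(\id,\tau)$. Naturality for $(\id,\tau)$ holds in $\G\times\V$. Naturality for $(g,1)$ follows from the equations
\[
(I\ox g^{\inr})\cmp u_B=u_A\cmp(g^{\inr}\ox I)\qquad\text{and}\qquad(\chi_{1,n}^{-1})_*\,g^{\inl}=g^{\inr}
\]
of $\C_{n+1}$. The crossings $\sigma_{(0,A)}$ are coherence isomorphisms of $\V$. Thus, under the identification of $R\ox A$ with $(1,A)$, the whiskerings and pure morphisms of $\St(R)$ are those of $\C_1=\C$, and $\theta$ is a homomorphism.

\emph{The braiding.} If $\C$ is braided, take $(b_{A,A'},\chi_{n,m})$ as the braiding of $\ZRun(\C)$. The hexagons hold in $\G\times\V$, as does the symmetry equation when $b$ is a symmetry. Naturality in each variable is proved as for $\sigma$, using that $\C_{n+m}$ is braided. This braiding extends $\sigma$, because $b_{I,A}=u_A$.
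\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:universal}]
\emph{Existence.} For $1\leq k\leq n$, let $\theta^n_k$ be the homomorphism
\[
\C\xrightarrow{\ \theta\ }\St(R)\xrightarrow{\ \inl\ }\St(R\,R^{n-k})\xrightarrow{\ \inr\ }\St(R^{k-1}R\,R^{n-k}).
\]
By Lemma~\ref{lem:two}, $\inl\theta^n_k=\theta^{n+m}_k$ and $\inr\theta^m_k=\theta^{n+m}_{n+k}$. For $j<k$, the same lemma applied to $R^n=R^jR^{n-j}$ gives $\theta^n_jf\lt\theta^n_kg$. We obtain $\theta^n\colon\C^{\triangleleft n}\to\St(R^n)$, with $\theta^0=i$. Checking on generators, $\theta^{n+m}(f^{\inl})=\inl\theta^nf$ and $\theta^{n+m}(g^{\inr})=\inr\theta^mg$.

Put $H(n,A)=R^nA$ and $H(f,1)=\theta^nf$. By \eqref{eq:mu}, the maps $\mu\colon R^nR^mAA'\to R^nAR^mA'$ form a natural isomorphism $H(X\ox Y)\cong HX\ox HY$. It is unital, because crossings with the unit are identities. It is associative: for powers $P,Q,S$ of $R$, both composites $PQSAA'A''\to PAQA'SA''$ expand to
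\[
(PQ\sigma^S_AA'A'')\cmp(P\sigma^Q_A\sigma^S_{A'}A'').
\]
So $H$ is strong monoidal, and it preserves $i$, $R$ and $\theta$. It preserves $\sigma$ because $H\sigma_{(0,A)}$ is a coherence isomorphism, while $\mu$ is the identity on the pair $(R,iA)$ and is $\sigma_A$ on the pair $(iA,R)$.

\emph{The central case.} Let $s=\sigma_R$. Naturality of the half-braiding with respect to the morphism $\sigma_X\colon RX\to XR$ gives
\begin{equation}\label{eq:yb}
(sX)\cmp\sigma^{RR}_X=\sigma^{RR}_X\cmp(Xs).
\end{equation}
For $X=R$ this is the braid relation. Since $s\cmp s=\id$, we obtain an action $\pi\mapsto\hat\pi$ of $\Sym_n$ on $R^n$. For $X=A\in\V$, equation \eqref{eq:yb} shows that $\hat\pi$ commutes with the crossing of $R^n$. Regarding $\hat\pi$ as a morphism $I\to I$ of $\St(R^n)$, this says that $A\ltimes\hat\pi=\hat\pi A$. We claim that, for $f\in\C(A,B)$,
\begin{equation}\label{eq:equiv}
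\theta^n_kf\cmp(\hat\pi B)=(\hat\pi A)\cmp\theta^n_{\pi(k)}f.
\end{equation}
It suffices to treat an adjacent transposition $\pi=(j\ \,j{+}1)$.
\begin{itemize}
\item Naturality of the half-braiding with respect to $\theta f$ reads $\theta^2_2f\cmp(sB)=(sA)\cmp\theta^2_1f$. As $s$ is an involution, also $\theta^2_1f\cmp(sB)=(sA)\cmp\theta^2_2f$. Applying $\inl$ and $\inr$ gives the cases $k=j$ and $k=j+1$.
\item If $k<j$, Lemma~\ref{lem:two} applied to $R^n=R^{j-1}R^{n-j+1}$ gives $\theta^n_kf\lt\hat\pi$. This is \eqref{eq:equiv}, since $A\ltimes\hat\pi=\hat\pi A$.
\item If $k>j+1$, the same lemma gives $\hat\pi\lt\theta^n_kf$, which is again \eqref{eq:equiv}.
\end{itemize}
For $j<k$, conjugating $\theta^n_jf\lt\theta^n_kg$ by the transposition $(j\ k)$ and using \eqref{eq:equiv} gives $\theta^n_kf\lt\theta^n_jg$. Hence $\theta^n$ factors through $\C^{\odot n}$. Put $H(f,\pi)=\theta^nf\cmp(\hat\pi B)$. This is a functor by \eqref{eq:equiv}, and $\mu$ is natural for the permutations because they commute with the crossings. The functor $H$ preserves the half-braiding at $R$ and at each $iA$, and therefore at every object.

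\emph{Uniqueness.} Let $H'$ be a strong monoidal functor with an isomorphism $H'R\cong R$ and a monoidal isomorphism $H'i\cong i$, compatible with $\sigma$ and $\theta$. Since $(n,A)\cong R^n\ox iA$ canonically, these determine isomorphisms $H'(n,A)\cong H(n,A)$. The family is monoidal by compatibility with $\sigma$. In the runtime categories themselves, $(f_k,1)$ is $\theta^n_kf$ and $(\id,\pi)$ is $\hat\pi A$. Every morphism is thus built by composition and tensor from morphisms $iv$ and $\theta f$, crossings, their inverses, and coherence isomorphisms. The family is natural for each of these, so it is natural.
\end{proof}

\end{document}
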